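# Rectangles maximise high Neumann eigenvalues among convex domains of given perimeter

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all sufficiently large $k$, we prove that every bounded convex planar domain of perimeter $P$ satisfies $P^2\mu_k\le 4\pi^2(k+1)^2$, where $\mu_k$ is the $k$-th positive Neumann eigenvalue. Equality holds only for rectangles with side ratio $k:1$. For every $k\ge1$, we prove the same statement for all convex domains of minimal width at most $P/(2k+2)$. For $k=1$ this establishes the Laugesen–Polterovich–Siudeja conjecture for every convex domain that is no wider than the square of the same perimeter.

## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded convex domain with perimeter $P$, minimal width $W$ and Neumann eigenvalues $0=\mu_0<\mu_1\le\mu_2\le\cdots$. We study the problem
$$\text{maximise } P^2\mu_k \text{ among convex domains.}\tag{$\mathrm P_k$}$$

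**Previous results.**

* For $k=1$, Laugesen, Polterovich and Siudeja conjectured that the maximum is $16\pi^2$, attained by the square and the equilateral triangle; see [LS, Problem 9.2] and [HLL]. Laugesen and Siudeja [LS] proved the inequality for triangles, and [T] strengthens their result to a harmonic mean.
* Henrot, Lemenant and Lucardesi [HLL] proved that inequality for domains with two axes of symmetry and for domains with $PW\le4|\Omega|$. The latter include all centrally symmetric ones. Léna and Rohleder [LR] gave another proof for parallelograms, together with bounds for $\mu_2$.
* Van den Berg, Bucur and Gittins [BBG] proved that the $k:1$ rectangle maximises $P^2\mu_k$ *among rectangles*.
* Bogosel, Henrot and Michetti [BHM] proved that $(\mathrm P_k)$ has a solution and that it is never a disk. Their computations suggest that maximisers are polygons, and that the maximiser for $k=2$ is the $2:1$ rectangle.
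* Kröger's area and diameter bounds [K1, K2] together give $P\sqrt{\mu_k}\le2\pi k+O(1)$.

To my knowledge, $(\mathrm P_k)$ had not been solved for any $k$. We solve it for all but finitely many $k$.

**Theorem 1.** *There is an absolute constant $k_0$ such that, for every $k\ge k_0$ and every bounded convex planar domain,*
$$P^2\mu_k\le4\pi^2(k+1)^2.\tag{1}$$
*Equality holds if and only if $\Omega$ is a rectangle with side ratio $k:1$.*

**Theorem 2.** *Let $k\ge1$ be arbitrary. If $W\le P/(2k+2)$, then (1) holds, with the same equality case. With no assumption on the width,*
$$P\sqrt{\mu_k}\le2\pi k+2\max\{\pi,\,W\sqrt{\mu_k}\}.\tag{2}$$

In particular $P^2\mu_1\le16\pi^2$ whenever $W\le P/4$, with no symmetry assumption. The conjecture for $k=1$ is not settled here when $W>P/4$, and I have not computed $k_0$.

Section 3 shows that, in a thin enough domain, a flat end gives the best balance between perimeter and frequency. This yields Theorem 2. It also forces any competitor in Theorem 1 to be close to the rectangle. Section 5 excludes such competitors by a perturbation argument that is uniform in $k$.

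Throughout, $c$ and $C$ are positive absolute constants that may change from line to line.

## 2. Preliminaries

Put
$$Q(u,v)=\int_\Omega(\nabla u\cdot\nabla v-uv),\qquad Q(u)=Q(u,u).$$
Call a subspace of $H^1(\Omega)$ *negative* if $Q$ is negative definite on it. By the min–max principle, $\mu_k\ge1$ if and only if there is no negative subspace of dimension $k+1$.

Let $d(x)$ be the length of the vertical section of $\Omega$ at $x$. It is concave on the projection of $\Omega$ to the $x$-axis.

**Lemma 3.** *Every closed interval of length greater than $\pi$ inside this projection supports a function $u=u(x)$ with $Q(u)<0$.*

*Proof.* Let $\varphi$ be the first Dirichlet eigenfunction of the interval and let $\varrho=\sqrt d$. Then
$$Q(\varphi/\varrho)=\int(\varphi'^2-\varphi^2)-\int\varrho'\,(\varphi^2/\varrho)'.$$
The first integral is negative. The second is nonnegative because $\varrho$ is concave. ∎

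Define
$$s(p)=1+p-\sqrt{1+p^2}\qquad(p\ge0).$$
This function is increasing and concave, and $p-p^2/2\le s(p)\le\min(p,1)$.

A *branch* of length $e$ is a continuous convex function $X:[0,e]\to[0,\infty)$ with $X(0)=0$. For a branch we set
$$\Sigma=\int_0^es(X'),\qquad R=\frac2e\int_0^eX\le X(e).$$
Thus $\Sigma$ is the length saved by following the graph instead of going around the corner, and $Ry/e$ is the linear branch with the same integral.

**Lemma 4.** *Let $X$ be a branch.*

(a) *If $E\ge\max(e,X(e))$, then $\Sigma\ge E\,s(eR/E^2)$.*

(b) *If $w\ge0$ is nonincreasing and $M>0$, then $\int_0^ew\min(X,M)\le\int_0^ew\min(Ry/e,M)$.*

*Proof.* (a) By scaling and approximation, assume that $E=1$ and $X$ is piecewise linear. Add a horizontal segment at the start of the graph and a vertical one at the end, to obtain a convex path joining opposite corners of a unit square. Its length is $2-\Sigma$.

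We use the classical device of sliding a vertex. If two oblique edges meet, move their common vertex parallel to the chord joining its neighbours. The area under the path is unchanged, and the length is a convex function of the displacement. In each direction, the motion ends when one of the two edges becomes horizontal, vertical, or collinear with its other neighbour. At one of these two end positions the length has not decreased.

After finitely many steps at most one oblique edge remains. It has components $u,v\le1$ with $uv=eR$, and it saves the length $u+v-\sqrt{(u+v)^2-2uv}$. For fixed $uv$ this decreases with $u+v$. Since $u+v\le1+uv$, it is at least $s(uv)$.

(b) We have
$$\min(X,M)\le\min(Ry/e,M)+\mathbf 1_{\{Ry/e<M\}}(X-Ry/e).$$
The function $X-Ry/e$ has mean zero, and it is first nonpositive and then nonnegative. Its integral against the nonincreasing function $w\mathbf 1_{\{Ry/e<M\}}$ is therefore at most $0$. ∎

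## 3. A sharp inequality for the end of a convex domain

Say that $\Omega$ is in *standard position* if its projections to the axes are $(0,L)$ and $(0,H)$, and $\overline\Omega$ contains a segment $\{x_*\}\times[0,H]$. Every convex domain can be placed in standard position with $H=W$, because the minimal width is realised by a chord perpendicular to both supporting lines. Write
$$\Omega=\{0<y<H,\ X(y)<x<L-\tilde X(y)\}.$$
The functions $X,\tilde X$ are convex on $[0,H]$ with minimum $0$, and $X\le x_*\le L-\tilde X$.

Assume in this section that $H\le\pi$. Put
$$S=\frac12\Big(\pi-H+\int_0^Hs(|X'|)\,dy\Big)\in[0,\pi/2],$$
and define $\tilde S$ from $\tilde X$ in the same way. Adding the lengths of the four parts of the boundary gives
$$P=2L+2\pi-2S-2\tilde S.\tag{3}$$

Let $\delta_*$ be the infimum of the $\delta\ge0$ for which some $u\in H^1(\Omega)$ vanishes for $x\ge\pi/2+\delta$ and has $Q(u)<0$.

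**Proposition 5.** $\delta_*\le S-cS^2$.

### The trial functions

Let $\phi(z)$ equal $0$ for $z\le0$, $\sin z$ on $[0,\pi/2]$, and $1$ for $z\ge\pi/2$. A truncated sine is also used in [HLL]. Put $\ell=\pi/2+\delta$ and
$$u(x,y)=\phi(\ell-x)\,a(y).$$
The function $q(z)=\int_0^z(\phi'^2-\phi^2)$ equals $0$, $\frac12\sin2z$ and $\frac\pi2-z$ on the same three ranges.

If $\delta>x_*$ and $a=1$, each horizontal section contributes $q(\ell-X)-q(\ell-L+\tilde X)<0$ to $Q(u)$. Hence $\delta_*\le x_*$.

We also need a bound of Cheng–Kröger type [K2]. Let $j_0=2.4048\ldots$ be the first zero of $J_0$. For $0<\kappa<1$, let $F(x)=J_0(\kappa x)$ on $[0,j_0/\kappa]$, extended by zero. Since $d(x)/x$ is nonincreasing and $FF'\le0$, integration by parts gives
$$\int d\,(F'^2-\kappa^2F^2)=\int\frac dx\,(xFF')'\le0.$$
Hence $Q(F)<0$, and $\delta_*\le j_0-\pi/2<0.835$.

Proposition 5 is trivial if $\delta_*=0$. So fix $0\le\delta<\delta_*$. Then $Q(u)\ge0$ for every Lipschitz $a$.

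Since $\delta<x_*$, we have $q(\ell-L+\tilde X)\ge0$. Also $q(\ell-X)\le\min(X-\delta,\frac12)$ and $\int\phi'^2=\pi/4$. Finally,
$$|\nabla u|^2-u^2=(a^2-a'^2)(\phi'^2-\phi^2)+a'^2\phi'^2.$$
So if $|a'|\le a$, the section at height $y$ contributes to $Q(u)$ at most
$$(a^2-a'^2)\min(X-\delta,\tfrac12)+\tfrac\pi4a'^2.\tag{4}$$
Accordingly, for a branch $X$ of length $e$ we define
$$I(X,a)=\int_0^e\Big[(a^2-a'^2)\min(X-\delta,\tfrac12)+\tfrac\pi4a'^2+\delta\Big]dy.$$

**Lemma 6 (long branches).** *Let $\pi/2\le e\le\pi$ and $X(e)\le\max(\ell,e)$. Put*
$$\theta=e/\pi,\qquad\beta=R/\pi\le1,\qquad\gamma=\min(\beta,0.4),\qquad a(y)=1+\theta\gamma\cos(y/\theta).$$
*Then $|a'|\le a$ and $I(X,a)\le\frac\pi2\Sigma-c\Sigma^2$.*

*Proof.* Put $z=y/\theta\in[0,\pi]$, and let $\langle\cdot\rangle$ denote the mean in $z$. The weight
$$w=a^2-a'^2=1+2\theta\gamma\cos z+\tfrac12\gamma^2\big[(1+\theta^2)\cos2z-(1-\theta^2)\big]$$
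is nonincreasing, because $\gamma\le0.4\le\theta/(1+\theta^2)$. It is positive at $z=\pi$, and hence everywhere.

Let $M=1.335\ge\delta+\frac12$ and $Y=\min(\beta z,M)$. By Lemma 4(b),
$$I/e\le\langle w(Y-\delta)\rangle+\tfrac\pi8\gamma^2+\delta.$$
Since $Y$ is concave, $\langle Y\cos2z\rangle\le0$. Using $(1+\theta^2)/2\ge\theta$ and $(1-\theta^2)/2\le1-\theta$, we obtain $I/e\le\theta A_1+(1-\theta)A_0$, where
$$A_1=\big\langle(1+2\gamma\cos z+\gamma^2\cos2z)Y\big\rangle+\tfrac\pi8\gamma^2,\qquad A_0=\langle Y\rangle+\gamma^2\big(\tfrac\pi8+(\delta-\langle Y\rangle)_+\big).$$
We claim that
$$A_1\le\tfrac\pi2s(\beta)-c\beta^2,\qquad A_0\le\tfrac{3\pi}4s(\beta)-c\beta^2.\tag{5}$$

*Case $\beta\le0.4$.* Here $Y=\beta z$ and $A_1=\frac\pi2\beta-(\frac4\pi-\frac\pi8)\beta^2$. Since $\frac4\pi-\frac\pi8>\frac\pi4$, the first inequality holds. The second follows from
$$A_0\le\tfrac\pi2\beta+\beta^2(1.23-\tfrac\pi2\beta)\le1.82\beta,\qquad\tfrac{3\pi}4s(\beta)\ge1.88\beta.$$

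*Case $0.4\le\beta\le1$.* Bound $Y$ by $\beta z$ on $[0,z_0]$ and by $M$ on $[z_0,\pi]$. The choices $z_0=\pi,\ 2\pi/3,\ \pi/2$ give, respectively,
$$A_1\le1.062\beta+0.063,\qquad A_1\le0.713\beta+0.243,\qquad A_1\le0.513\beta+0.391.$$
We use these on $[0.4,0.51]$, $[0.51,0.75]$ and $[0.75,1]$.

Since $\langle Y\rangle\ge0.2\pi$, we have $A_0\le\langle Y\rangle+0.096$. We use $\langle Y\rangle\le\frac\pi2\beta$ on the first interval, and $\langle Y\rangle\le\frac{2\pi}9\beta+\frac M3$ on the other two.

All these bounds are affine and $s$ is concave, so (5) follows from the endpoint values:

| $\beta$ | 0.4 | 0.51 | 0.75 | 1 |
|---|---|---|---|---|
| bounds for $A_1$, rounded up | 0.488 | 0.607 | 0.778 | 0.904 |
| $\frac\pi2s(\beta)$, rounded down | 0.507 | 0.608 | 0.785 | 0.920 |
| bounds for $A_0$, rounded up | 0.725 | 0.898 | 1.065 | 1.240 |
| $\frac{3\pi}4s(\beta)$, rounded down | 0.760 | 0.912 | 1.178 | 1.380 |

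Now put $\nu=(3-\theta)/2$ and $\zeta=e\nu s(\beta)$. By (5), $I\le\frac\pi2\zeta-c\zeta^2$. We have $\nu\le5/4$ and $\nu^2\theta\le1$, so $E=\pi/\nu\ge\max(\ell,e)$. Lemma 4(a) and the concavity of $s$ give
$$\Sigma\ge\frac\pi\nu\,s(\nu^2\theta\beta)\ge\zeta.$$
For small $c$, the function $\frac\pi2\zeta-c\zeta^2$ increases on $[0,\pi]$. The lemma follows. ∎

**Lemma 7 (short branches).** *Let $e\le\pi/2$ and $X(e)\le\ell$. Let $a$ be constant, with $1\le a^2\le1.96-1.04\,e/\pi$. Then $I(X,a)\le(\frac\pi2-c)\Sigma$.*

*Proof.* Put $\lambda=a^2$ and $m=\delta+\frac12$. Apply Lemma 4(b) and the two bounds for the mean used above. Apply also Lemma 4(a) with $E=\ell$. This gives
$$\frac Ie\le A:=\lambda\min\Big\{\frac R2,\frac{2R}9+\frac m3\Big\}-(\lambda-1)\delta,\qquad\frac{\pi\Sigma}{2e}\ge B:=\frac{\pi R}{2\ell}\Big(1-\frac{eR}{2\ell^2}\Big).$$
It suffices to show that $A\le(1-c)B$ for $0\le R\le\ell$ and $0\le\delta\le0.835$. Both sides are affine in $(e,\lambda)$, so we need only consider $e=0$ with $\lambda\in\{1,1.96\}$, and $e=\pi/2$ with $\lambda\in\{1,1.44\}$.

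For $e=0$ we have $B=\frac\pi2R/\ell$, while
$$A\le\frac R\ell\Big(\frac\lambda2\cdot\frac\pi2+\Big(1-\frac\lambda2\Big)\delta\Big)\le1.56\,\frac R\ell.$$

Let $e=\pi/2$. As functions of $R$, $B$ is concave and $A$ is affine on $[0,1.2m]$ and on $[1.2m,\ell]$. So three values of $R$ suffice.

* At $R=0$ we have $A\le0=B$.
* At $R=1.2m$, the inequality $\ell^2\ge2(\pi-1)m$ gives $\ell B/R\ge1.22$. The function $\ell A/R=\ell\big(\frac\lambda2-\frac{(\lambda-1)\delta}{1.2m}\big)$ is convex in $\delta$, and it is at most $1.21$ at $\delta=0$ and at $\delta=0.835$.
* At $R=\ell$, the difference $B-A$ is concave in $\delta$. It exceeds $0.04$ at $\delta=0$ and $0.01$ at $\delta=0.835$. ∎

*Proof of Proposition 5.* Let $J$ be the closure of the set of $y\in(0,H)$ where $X\le\ell$ or $|X'|\le1$. It is an interval. A minimum point of $X$ divides $X|_J$ into two branches, parametrised from that point, with lengths $e_1\ge e_2\ge0$ and savings $\Sigma_1,\Sigma_2$. The $i$-th branch is bounded by $\max(\ell,e_i)$.

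If $e_1\le\pi/2$, take $a=1$ and apply Lemma 7 to both branches. Otherwise take $a$ from Lemma 6 on the first branch, and extend it continuously by constants. On the second branch,
$$1\le a^2\le(1.4-0.4\,e_2/\pi)^2\le1.96-1.04\,e_2/\pi,$$
so Lemma 7 applies there.

At heights outside $J$, the function $u$ vanishes on $\Omega$ and $|X'|\ge1$. Put $\tau=\pi-|J|$ and $\Sigma_0=2S-\Sigma_1-\Sigma_2$. Then $\Sigma_0\ge s(1)\tau$, so $\delta\tau\le1.43\,\Sigma_0$. Let $I_1,I_2$ be the values of $I$ on the two branches. By (4) and $Q(u)\ge0$,
$$\pi\delta\le I_1+I_2+\delta\tau\le\sum_{i=0}^2\big(\tfrac\pi2\Sigma_i-c\Sigma_i^2\big)\le\pi S-cS^2.$$
Let $\delta\uparrow\delta_*$. ∎

## 4. Proof of Theorem 2

Let $\Omega$ be in standard position with $H\le\pi$ and $\mu_k\ge1$. Define $\tilde\delta_*$ at the right end as $\delta_*$ was defined at the left.

Suppose that $L>k\pi+\delta_*+\tilde\delta_*$. Then there is room for a function with $Q<0$ at each end and for $k-1$ functions from Lemma 3 between them, all with disjoint supports. This contradicts $\mu_k\ge1$. Hence $L\le k\pi+\delta_*+\tilde\delta_*$. By (3) and Proposition 5,
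$$P\le2\pi(k+1)-c(S^2+\tilde S^2).\tag{6}$$

Now let $W\le P/(2k+2)$, and scale so that $P=2\pi(k+1)$. Then $W\le\pi$. If $\mu_k\ge1$, then (6) gives $S=\tilde S=0$, so $\Omega$ is the $k\pi\times\pi$ rectangle. This rectangle has $\mu_k=1$. That proves the first assertion.

For (2), scale so that $\mu_k=1$ and take $H=W$. If $H\le\pi$, use (6). If $H>\pi$, compress $\Omega$ vertically to height $\pi$. This preserves standard position, does not decrease any Rayleigh quotient, and decreases the perimeter by at most $2(H-\pi)$. Then (6) gives $P\le2\pi k+2H$. ∎

## 5. Proof of Theorem 1

Suppose the theorem is false. Then along a sequence $k\to\infty$ there are convex domains $\Omega$ with
$$P=2\pi(k+1),\qquad\mu_k\ge1,$$
none of which is the $k\pi\times\pi$ rectangle. Put them in standard position with $H=W$. By Theorem 2, $H>\pi$. Below, $o(\cdot)$ refers to this sequence.

### Step 1. The domains approach the rectangle

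Kröger's inequality [K1] states that $\mu_k|\Omega|\le8\pi k$. We also have $|\Omega|\ge LH/2$ and $P\le2L+2H\le4L$. Hence $H\le32$ and $L\ge k\pi-32$.

We claim that $H\to\pi$. Suppose instead that $H\ge\pi+2\alpha$ along a subsequence, with $\alpha>0$. By concavity, $d\ge\pi+\alpha$ on an interval of length at least $\alpha L/32$. Near its midpoint, the upper and lower boundaries have slopes tending to $0$. Along a further subsequence, translates of $\Omega$ therefore converge locally to a strip $\mathbb R\times(0,b)$ with $b>\pi$.

Fix $R>0$. Consider the functions
$$\sin(j\pi x/R)\cos(i\pi y/b),\qquad i\in\{0,1\},\quad j\ge1,\quad(j\pi/R)^2+(i\pi/b)^2<1,$$
extended by zero outside $0<x<R$. They span a negative space on the strip, and hence on $\Omega$ for large $k$. Lemma 3 provides at least $(L-R)/\pi-2$ further functions, with disjoint supports outside this range of $x$. The total dimension is at least
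$$\frac L\pi+\frac R\pi\sqrt{1-\pi^2/b^2}-4.$$
This exceeds $k$ if $R$ is large, a contradiction. So $H\to\pi$.

Compress $\Omega$ vertically to height $\pi$, which changes $P$ by $o(1)$. For the compressed domain, (6) gives $S,\tilde S\to0$, and then (3) gives $L-k\pi\to0$. On the set $\{X\ge\alpha\}$ we have $|X'|\ge\alpha/\pi$. So this set has measure $o(1)$ for each $\alpha>0$, and the same holds for $\tilde X$. Hence the Hausdorff distance between $\Omega$ and $(0,k\pi)\times(0,\pi)$ tends to $0$.

### Step 2. A circumscribed quadrilateral

Take supporting lines at the four points where $\partial\Omega$ meets the lines $x=L/2$ and $y=H/2$. They bound a quadrilateral $T\supset\Omega$ whose vertices are within $o(1)$ of those of the rectangle.

Choose new Cartesian coordinates in which the bottom of $T$ lies on $y=0$, and the midpoints of the short sides are $(x_1,y_1)$ and $(x_2,y_2)$ with $x_1=0$ and $x_2=\Lambda$. Then
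$$T=\{0<y<D(x),\ \ \beta_1(y-y_1)<x<\Lambda-\beta_2(y-y_2)\},\qquad D(x)=\pi+\eta+t(x-\Lambda/2).$$
Set $N=T\setminus\Omega$, $\kappa=k\pi/\Lambda$, and
$$\rho=k\pi-\Lambda,\qquad\sigma=P(T)-P(\Omega)\ge0,$$
$$\varepsilon^2=\beta_1^2+\beta_2^2+t^2\Lambda^2,\qquad r^2=\varepsilon^2+\eta^2+\rho^2+\sigma^2.$$
Then $r\to0$, and our aim is to prove that $r=0$. Since $P(T)=2\Lambda+2\pi+2\eta+O(\varepsilon^2)$,
$$\eta-\rho=\sigma/2+O(\varepsilon^2).\tag{7}$$

**Lemma 8.** *For large $k$ we have $|N|=O(\Lambda\sigma)$, $\int_N\cos2\kappa x=O(\sigma)$, and*
$$\frac{|N|}\Lambda+\frac1\pi\int_N\cos2\kappa x\le0.44\,\sigma.\tag{8}$$
*The part of $N$ in the end zones $|x-x_i|<\frac12$ has area $O(\sigma)$. The vertical sections of $N$ over $[\frac14,\Lambda-\frac14]$ have length $O(\sigma)$.*

*Proof.* The set $N$ consists of four corner pieces. For each piece, use oblique coordinates along the two adjacent sides of $T$. These coordinates are orthonormal up to $o(1)$. The piece is the region under a branch $X$, defined on the short side from its contact point to the vertex.

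The branch has length $\pi/2+o(1)$, and $X\le\Lambda/2+o(1)$. The piece contributes $(1+o(1))\int s(X')$ to $\sigma$. Write $\int s(X')=\Sigma'+\Sigma''$, where the two terms correspond to $X'\le10$ and to $X'>10$.

On the first part, $X=O(\sigma)=o(1)$. By Lemma 4(a) with $E=\pi/2+o(1)$, this part has area at most $(\pi/4+o(1))\Sigma'$. It therefore contributes at most $(\frac14+o(1))\Sigma'$ to the left side of (8).

The second part lies over an interval of length $\omega\le\Sigma''/s(10)\le\Sigma''/0.95$. By convexity, its area is at most $(\frac14+o(1))\Lambda\omega$. It is a union of segments parallel to the long side, each starting where $\sin2\kappa x=o(1)$. Along each segment, the integral of $\cos2\kappa x$ has modulus at most $\frac12+o(1)$. So this part contributes at most $(\frac14+\frac1{2\pi}+o(1))\omega$.

Since $(\frac14+\frac1{2\pi})/0.95<0.431$, we obtain (8). The other assertions follow from the same description. ∎

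Over $\mathcal I=[\frac12,\Lambda-\frac12]$, write $\Omega=\{g(x)<y<h(x)\}$. Extend the functions $g$ and $D-h$ continuously by constants outside $\mathcal I$, and from now on put $d=h-g$. Lemma 8 and convexity give the following:

* The functions $g'$ and $h'-t$ have supremum norm, $L^1$ norm and total variation $O(\sigma)$.
* On $[-1,\Lambda+1]$ we have $d=\pi+O(r)$ and $\int|d'|=O(r)$.

In the end zones, $\Omega$ differs from $T\cap\{g<y<h\}$ by a set of area $O(\sigma)$. So for any integrable $\Phi$ that is uniformly bounded and uniformly Lipschitz in those zones,
$$\int_\Omega\Phi=\int_0^\Lambda\!\!\int_g^h\Phi\,dy\,dx-\sum_{i=1}^2\beta_i\int_0^\pi\big(y-\tfrac\pi2\big)\Phi(x_i,y)\,dy+O(\sigma+r^2).\tag{9}$$

### Step 3. A substitute for orthogonality

The spectral gap of the rectangle below $\mu_k$ tends to zero as $k\to\infty$. The next lemma avoids using that gap.

Let $V$ be the space of $H^1_{\rm loc}$ functions $\varphi(x)$ that vanish for $x\le\frac12$ and are constant for $x\ge\Lambda-\frac12$.

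**Lemma 9.** *Let $k$ be large and $u\in H^1(\Omega)$. If $|Q(u,\varphi)|\le\alpha\|\varphi\|_\infty$ for all $\varphi\in V$, then $Q(u)\ge-C\alpha^2$.*

*Proof.* On $V$,
$$Q(\varphi)=\int_{\mathcal I}d\,(\varphi'^2-\varphi^2)-m\,\varphi(\Lambda)^2,\qquad m=|\Omega\cap\{x>\Lambda-\tfrac12\}|\to\tfrac\pi2.$$
The function $\phi(x-\Lambda+\frac12+\frac\pi2)$ belongs to $V$ and has $Q\to-\pi/2$. The part of $\mathcal I$ outside its support has length $\Lambda-1-\frac\pi2>(k-1)\pi$. By Lemma 3, $V$ contains a negative space of dimension $k$.

The boundary problem associated with $Q|_V$ has operator $-(dF')'-dF$. Its boundary conditions are $F=0$ at the left end of $\mathcal I$ and $dF'=mF$ at the right end. For a solution of the homogeneous equation, the vector $U=\sqrt d\,(F,F')$ satisfies
$$U_1'=U_2+\frac{d'}{2d}U_1,\qquad U_2'=-U_1-\frac{d'}{2d}U_2.$$
Since $\int|d'|\to0$, Gronwall's inequality shows that the propagator of this system is within $o(1)$ of the rotation obtained for $d'=0$, uniformly on $\mathcal I$.

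Let $F_1$ be the solution with $F_1=0$ and $F_1'=1$ at the left end. Let $F_2$ be the solution with $F_2=1$ and $dF_2'=m$ at the right end. Both are uniformly bounded. Since $|\mathcal I|=k\pi-1+o(1)$, their constant Wronskian satisfies
$$|d\,(F_1'F_2-F_1F_2')|\to\pi\big(\cos1+\tfrac12\sin1\big)>0.$$
So the boundary problem has a Green function that is bounded uniformly in $k$.

By hypothesis, $Q(u,\cdot)$ is represented on $V$ by a measure on $\mathcal I$ of total mass at most $\alpha$. Hence there is $F\in V$ with $\|F\|_\infty\le C\alpha$ and $Q(u+F,\varphi)=0$ for all $\varphi\in V$. If $Q(u+F)<0$, we would obtain a negative space of dimension $k+1$. Therefore
$$0\le Q(u+F)=Q(u)+Q(u,F)\le Q(u)+C\alpha^2.\qquad∎$$

### Step 4. The two critical modes

We transplant the two eigenfunctions of the rectangle with eigenvalue $1$, using the straightening map of [LR, §4]:
$$f=\cos\kappa x,\qquad\psi=\cos\frac{\pi(y-g(x))}{d(x)}.$$

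*The longitudinal mode.* We have
$$Q(f)=(\kappa^2-1)\int_\Omega\sin^2\kappa x-\int_T\cos2\kappa x+\int_N\cos2\kappa x.$$
The first term is $\pi\rho+O(r^2)$. The second is $O(\varepsilon^2)$, because $\int_0^\Lambda D\cos2\kappa x\,dx=0$ and the short sides of $T$ have their midpoints on the lines $x=x_i$. Thus
$$Q(f)=\pi\rho+\int_N\cos2\kappa x+O(r^2).\tag{10}$$

For $\varphi\in V$, integration by parts gives
$$Q(f,\varphi)=\int_{\mathcal I}\varphi\,\big[(\kappa^2-1)d\,f-d'f'\big]+\varphi(\Lambda)\Big[(df')(\Lambda-\tfrac12)-\int_{\Omega\cap\{x>\Lambda-1/2\}}f\Big].$$
The last bracket vanishes for the $k\pi\times\pi$ rectangle, and it is $O(r)$ in general. Since $\kappa^2-1=O(r/\Lambda)$,
$$|Q(f,\varphi)|\le Cr\|\varphi\|_\infty.\tag{11}$$

*The transverse mode.* Let $a(x)$ be continuous, piecewise affine, and affine in each end zone. Assume that $|a|$, $|a'|$ and the total variation of $a$ are at most $2$ on $[-1,\Lambda+1]$. We have $\psi_x=O(r)$ and
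$$\int_g^h(\psi_y^2-\psi^2)\,dy=\frac{\pi^2-d^2}{2d}=\pi-d+O(r^2).$$
At $x=x_i$, the integrand of $Q(a\psi)$ equals $a'^2\cos^2y-a^2\cos2y+O(r)$. Its main part is even about $y=\pi/2$, so the sum in (9) is $O(r^2)$. Hence
$$Q(a\psi)\le\int_0^\Lambda\big[a^2(\pi-d+Cr^2)+Ca'^2\big]dx+C(\sigma+r^2).\tag{12}$$

Next,
$$\int_g^ha\psi\,dy=0,\qquad\int_g^h(a\psi)_x\,dy=a\,(g'+h').$$
The last function has supremum norm and total variation $O(\sigma+|t|)$. Let $\varphi=f$, or let $\varphi\in V$ with $\|\varphi\|_\infty\le1$. In both cases $\varphi'(x_i)=0$. Use (9), integrate by parts in $x$, and note that $\int_0^\pi(y-\frac\pi2)\cos y\,dy=-2$. This gives
$$Q(a\psi,\varphi)=-2\sum_{i=1}^2\beta_i\,a(x_i)\varphi(x_i)+O(\sigma+|t|+r^2).\tag{13}$$
In particular, $|Q(a\psi,\varphi)|\le Cr\|\varphi\|_\infty$ on $V$.

### Step 5. Conclusion

Fix a large number $K\ge1$. The constants $C$ below do not depend on $K$, and $o(\cdot)$ is taken with $K$ fixed.

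*The taper.* Take $a=1+Kt(x-\Lambda/2)$, which is $1+o(1)$ uniformly. By Lemma 9 and (13), $Q(a\psi)\ge-Cr^2$. Since $D-d\ge0$ and $\int_0^\Lambda(D-d)\le|N|+O(\sigma)$,
$$\frac1\Lambda\int_0^\Lambda a^2(d-\pi)\ge\eta+\frac K6t^2\Lambda^2-\frac{|N|}\Lambda-o(\sigma+r^2).$$
Dividing (12) by $\Lambda\to\infty$, we obtain
$$\eta+\frac K6t^2\Lambda^2\le\frac{|N|}\Lambda+Cr^2+o(\sigma).\tag{14}$$

*The slanted ends.* Take
$$a_1=(1-x/K^2)_+,\qquad a_2=(-1)^k\big(1-(\Lambda-x)/K^2\big)_+,$$
$$u=f+K(\beta_1a_1+\beta_2a_2)\psi.$$
For large $k$, the supports of $a_1$ and $a_2$ are disjoint. By (12), (13) and $|t|\le r/\Lambda$,
$$Q(a_i\psi)\le C/K^2+o(1),\qquad Q(a_i\psi,f)=-2\beta_i+O(\sigma)+o(r).$$
Therefore
$$Q(u)\le Q(f)-4K(\beta_1^2+\beta_2^2)+Cr^2+o(\sigma).$$
On the other hand $K\beta_i\to0$, so (11), (13) and Lemma 9 give $Q(u)\ge-Cr^2$. By (10),
$$-\rho+\frac{4K}\pi(\beta_1^2+\beta_2^2)\le\frac1\pi\int_N\cos2\kappa x+Cr^2+o(\sigma).\tag{15}$$

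Add (14) and (15), and use (7) and (8). For large $k$,
$$0.05\,\sigma+\frac K6\varepsilon^2\le C_0r^2,\tag{16}$$
where $C_0$ does not depend on $K$.

By (14), (15) and Lemma 8, both $\eta$ and $-\rho$ are at most $C(\sigma+r^2)$. Together with (7), this gives $|\eta|+|\rho|\le C(\sigma+r^2)$. Since $r\to0$, it follows that
$$r^2\le2\varepsilon^2+C\sigma^2.$$
Choose $K>12C_0$. Since $\sigma\to0$, inequality (16) forces $\sigma=\varepsilon=0$ for large $k$, and then $r=0$. So $\Omega$ is the $k\pi\times\pi$ rectangle, contrary to our assumption. ∎
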